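# The image of a holomorphic map germ in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joiţa and Tibăr described the set of curves in the image of a holomorphic map germ with two-dimensional target, and left higher dimensions open. We show that, in every dimension, the images of map germs are exactly the finite unions of sets of curves meeting a compact smooth divisor in a tower of modifications. For a dominant germ with $r$-dimensional target, $r\ge2$, towers of height $r-1$ suffice, and this bound is optimal. In the algebraic case we also determine which images come from a smooth source: the criterion is rational chain connectedness.

## 1. Introduction

Complex spaces are reduced and second countable. For $B\subset S$, let $\mathcal A(S,B)$ be the set of irreducible curve germs in $S$ centred at points of $B$, with points included as degenerate curves. Following [JT2], the *image* of a holomorphic germ $F:(X,p)\to(Y,y)$ is
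$$\operatorname{Im}F=F_*\mathcal A(X,p).$$

### Previous results

Joiţa and Tibăr [JT2, Theorems 1.3 and 6.1] proved that, when $Y$ is a surface, $\operatorname{Im}F$ is described by a finite "blossom tree". For dominant $F$, the image consists of the curves that lift, in one modification of $Y$, to curves centred on a certain "thick" part of the exceptional fibre. They state that the problem is open for $\dim Y>2$.

They also proved that every image in $(\mathbb C^2,0)$ is the image of a germ defined on $(\mathbb C^2,0)$ [JT2, Theorem 1.4]. This rests on a theorem of Colţoiu and Joiţa [CJ]: an irreducible surface germ is a locally open image of $(\mathbb C^2,0)$ if and only if all exceptional curves of a resolution are rational.

In higher dimension the general tool is local flattening [HLT, Pa]; see [FF] for a recent non-archimedean version with applications to images. It localises at points after each blow-up, so it describes the image through non-compact pieces of exceptional fibres. Ruggiero [Ru] notes the need for such local blow-ups as an obstacle to extending a related surface theorem.

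### New results

A *pair* $(S,B)$ is a complex space with a nonempty compact analytic subset. A *step* $(S',B')\to(S,B)$ consists of:

- an open neighbourhood $U$ of $B$;
- a finite composition $S'\to U$ of closed embeddings and blow-ups with nowhere dense centres;
- a compact analytic set $B'\subset S'$ lying over $B$.

A *tower of height $h$* is a composition $\sigma:(S,B)\to(Y,\{y\})$ of $h$ steps. Height thus counts localisations, not blow-ups. All the compact sets in a tower are projective.

A *thick branch of dimension $r$* is a set $\sigma_*\mathcal A(S,E)$, where $\sigma:(S,E)\to(Y,y)$ is a tower, $S$ is an $r$-dimensional manifold near $E$, and $E$ is a compact connected smooth hypersurface.

**Theorem A (structure).** Let $F:(X,p)\to(Y,y)$ be a nonconstant holomorphic map of irreducible germs, of generic rank $r$. Put
$$e=\dim_pF^{-1}(y)-(\dim X-r),\qquad\text{so that }0\le e\le r-1 .$$
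Then $\operatorname{Im}F$ is a finite union of thick branches $\sigma_{i*}\mathcal A(S_i,E_i)$ of dimension $r$ and height at most $e+1$. If $r=\dim Y$, the towers can be taken of height at most $\max(e,1)$ and without closed embeddings.

By Lemma 1 below, this also describes the set-theoretic images. The sets $F(U)$, with $U$ a neighbourhood of $p$, generate the same filter as the sets $\bigcup\sigma_i(V_i)$, with $V_i$ a neighbourhood of $E_i$.

For $r=\dim Y=2$ the height is one, so a single modification dominates all the $S_i$. This recovers the description of the image in [JT2]. Unlike the blossom tree over $\mathbb C^2$, our towers are not claimed to be canonical.

**Theorem B (converse).** Every thick branch is the image of a normal irreducible germ. A subset of $\mathcal A(Y,y)$ is the image of a nonconstant holomorphic germ, with possibly reducible source, if and only if it is a nonempty finite union of thick branches.

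**Theorem C (optimality).** For every $r\ge2$ there is a germ $F:(\mathbb C^r,0)\to(\mathbb C^r,0)$ of generic rank $r$ whose image is not a finite union of sets $\sigma_*\mathcal A(S,B)$ given by towers of height at most $r-2$.

For $r=3$ the example is $(u,v,w)\mapsto(u,\,uv,\,ue^{v^2}+u^2w)$. So the literal extension of the Joiţa–Tibăr theorem, with a single modification, is false.

Now let $Y$ be an irreducible algebraic variety of dimension $r\geq1$. A *tube* is a set $\tau_*\mathcal A(S,B)$, where $\tau:S\to Y$ is projective and birational, $S$ is smooth, and $B\subset\tau^{-1}(y)$ is Zariski closed and nonempty. We call $B$ *rationally chain connected* (RCC) if any two of its points are joined by a chain of rational curves in $B$.

**Theorem D (smooth sources).**

(a) The images of dominant algebraic morphisms $(X,p)\to(Y,y)$, with $X$ a variety that is analytically irreducible at $p$, are exactly the tubes with $B$ connected.

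(b) For a tube, the following are equivalent:

1. it is the image of a holomorphic germ defined on $(\mathbb C^n,0)$ for some $n$;
2. it is the image of a holomorphic germ defined on $(\mathbb C^r,0)$;
3. $B$ is RCC.

The direct half of (a) is a quick consequence of Raynaud–Gruson flattening. The substance is (b). For example, the tube over a smooth cubic in the exceptional plane of $\mathrm{Bl}_0\mathbb C^3$ is an image, but not the image of any smooth germ. Thus [JT2, Theorem 1.4] fails in dimension three.

Taking $B=\tau^{-1}(y)$ and using Lemma 1 extends [CJ] to all dimensions.

**Corollary E.** There is a locally open holomorphic germ $(\mathbb C^r,0)\to(Y,y)$ if and only if the fibre over $y$ of a projective resolution of $Y$ is RCC. In particular, such a germ exists for every klt singularity.

The last assertion uses the theorem of Hacon and McKernan [HM] that resolutions of klt varieties have RCC fibres. Theorem D and Corollary E are proved for algebraic $Y$ only. This includes all irreducible isolated analytic singularities, which are algebraic [Ar].

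**Methods.** Alternating coefficient-ideal blow-ups with Weierstrass projections is a classical idea [HLT, DvdD, Pa]. The new point in Theorem A is Lemma 3, which performs the projection along a whole compact variety after twisting the fibre coordinates. Lemma 6 is a variant of the smoothing of combs [KMM], for rational curves that need not be free. We use freely Remmert's proper and open mapping theorems, Stein factorisation, and Hironaka's resolution and principalisation near compact sets.

## 2. Curves and neighbourhoods

The following lemma extends the openness criterion of [JT1], by the same method.

**Lemma 1.** Let $f:S\to Y$ and $g:S'\to Y$ be holomorphic, and let $B\subset S$ and $B'\subset S'$ be compact. The following are equivalent:

1. $f_*\mathcal A(S,B)\subset g_*\mathcal A(S',B')$;
2. for every neighbourhood $V'$ of $B'$ there is a neighbourhood $V$ of $B$ with $f(V)\subset g(V')$.

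*Proof.* Assume (2). Then $f(B)\subset g(B')$, which settles degenerate curves. Let $\Gamma\in f_*\mathcal A(S,B)$ be nondegenerate, with centre $c$. There are points $s_k\to b'\in B'$ with $g(s_k)\in\Gamma\setminus\{c\}$ and $g(s_k)\to c$. So the germ of $g^{-1}(\Gamma)$ at $b'$ contains an irreducible curve not contained in $g^{-1}(c)$. Its image is $\Gamma$.

Assume (1), and suppose that (2) fails for some $V'$, which we may take compact and subanalytic. The subanalytic set $f^{-1}(Y\setminus g(V'))$ then accumulates at a point $b\in B$. Curve selection gives a real analytic arc $\gamma$ at $b$ with $f\gamma(t)\notin g(V')$ for small $t>0$. Complexify $\gamma$. By (1), and by factoring through the normalisation of the image curve, we have $f\gamma(t^k)=g\beta(t)$ for some $k\geq 1$ and some holomorphic arc $\beta$ centred on $B'$. For small $t>0$ this is a contradiction. ∎

We use two special cases.

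**(P)** If $h:Z'\to Z$ is proper and surjective and $B$ is compact, then $h_*\mathcal A(Z',h^{-1}B)=\mathcal A(Z,B)$.

**(O)** A germ $h:(Z',z')\to(Z,z)$ is locally open, meaning that it sends neighbourhoods of $z'$ to neighbourhoods of $z$, if and only if $\operatorname{Im}h=\mathcal A(Z,z)$.

## 3. Proof of Theorem A

Put $N=\dim X$ and $k=N-r$. A *datum of order $n$* consists of:

- a tower $(S,B)\to(Y,y)$ without closed embeddings;
- a line bundle $L$ on $S$;
- a closed analytic subset $Z$ of a neighbourhood $\Omega$ of $B$ in the total space of $L^{\oplus n}$.

Here $S$ is identified with the zero section. We require:

**(R)** $Z$ has pure dimension $N$, and on each irreducible component of $Z$ both $Z\to S$ and $Z\to Y$ have generic rank $r$.

The *image* of the datum is the push-forward of $\mathcal A(Z,B\cap Z)$ to $Y$. The space $S$ has pure dimension $\dim Y$, and $B$ is nowhere dense in it. After passing to a neighbourhood of $B$, we may assume that $\Omega$ is a ball bundle over $S$.

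Let $d=\dim_pF^{-1}(y)$. Choose $\ell:(X,p)\to(\mathbb C^d,0)$ finite on $F^{-1}(y)$. Then $(F,\ell)$ is finite. Its image in $Y\times\mathbb C^d$ is a datum of order $d$ and height zero, with image $\operatorname{Im}F$ by (P). We shall lower the order from $d$ to $k$ in $e=d-k$ steps.

### 3.1. The coefficient ideal

Trivialise $L$ locally, and expand generators of the ideal of $Z$ along the zero section:
$$f_j=\sum_\alpha f_{j\alpha}(s)x^\alpha .$$
The $f_{j\alpha}$ generate an ideal $\mathcal J\subset\mathcal O_S$, independent of the generators and of the trivialisation. It is coherent, since increasing sequences of coherent ideals are locally stationary. Its zero set is
$$P=\{s:\Omega_s\subset Z\}.$$

**Lemma 2.** If $n>k$, blowing up $\mathcal J$ gives a datum of order $n$ with the same image, in which no fibre of $Z$ contains a neighbourhood of the origin of $\mathbb C^n$.

*Proof.* Since $\Omega|_P\subset Z$, we have $\dim P\le N-n<r$. Hence $P$ is nowhere dense, and no component of $Z$ lies over $P$. Let $S'\to S$ be the blow-up, $B'$ the full preimage of $B$, and $Z'$ the strict transform of $Z$ in the pulled-back bundle. Then $Z'\to Z$ is a proper modification, so (R) and the image are preserved.

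By Krull's intersection theorem, $f_j\in\mathcal J\mathcal O_\Omega$ at points of the zero section. At $s'\in S'$, write $\mathcal J\mathcal O_{S'}=(h)$. Then $f_j=hf_j'$, with $f'_j$ holomorphic and vanishing on $Z'$. The coefficients $f_{j\alpha}/h$ generate the unit ideal. So some $f_j'(s',\cdot)$ is not identically zero. ∎

### 3.2. Eliminating one variable

**Lemma 3.** Consider a datum of order $n\ge1$ with the property obtained in Lemma 2. Let $C\subset B\cap Z$ be an irreducible compact analytic set. Then there are a proper analytic subset $C_1\subset C$ and a datum $(\tilde S,\tilde C,\tilde L,\tilde Z)$ of order $n-1$, where $\tilde S\to S$ is a blow-up, whose image lies between the push-forwards of $\mathcal A(Z,C\setminus C_1)$ and $\mathcal A(Z,C)$.

*Proof.* Make a constant linear change of coordinates in $L\otimes\mathbb C^n$ so that, at some point of $C$, the germ of the $x_n$-axis is not contained in the fibre of $Z$. Write $x=(x',x_n)$. For a local section $f$ of the ideal of $Z$, write
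$$f(s,0,x_n)=\sum_j a_j(s)x_n^j .$$
Let $m$ be the least integer for which some such $a_m$ does not vanish identically on $C$.

Let $\mathfrak c$ be the ideal of $C$, and let $\mathfrak a$ be generated by $\mathfrak c$ and all the coefficients $a_m$. Since $a_j\in\mathfrak c$ for $j<m$, it is enough to let $f$ run through local generators. So $\mathfrak a$ is a coherent ideal on $S$. Its zero set $C_1$ is a proper analytic subset of $C$.

*The blow-up.* Let $\rho:\tilde S\to S$ be the blow-up of
$$\mathfrak a\cdot(\mathfrak c+\mathfrak a^{m+1}).$$
It is an isomorphism outside $C_1$, and it makes both factors invertible. Let $D$ be the Cartier divisor defined by $\mathfrak a\mathcal O_{\tilde S}$, and let $\tilde C$ be the closure of $\rho^{-1}(C\setminus C_1)$.

Fix a point of $\tilde C$. An invertible ideal of a local ring is generated by one member of any generating set. An element of $\mathfrak c$ cannot generate either of our two ideals at this point, because it vanishes on $\tilde C$ while $D\cap\tilde C$ is nowhere dense in $\tilde C$. Therefore:

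- for some $f$, the coefficient $g=a_m$ generates $\mathfrak a\mathcal O_{\tilde S}$;
- $g^{m+1}$ generates $(\mathfrak c+\mathfrak a^{m+1})\mathcal O_{\tilde S}$.

In particular, every element of $\mathfrak c$ is $g^{m+1}$ times a function vanishing on $\tilde C$.

*The twist.* Set
$$\tilde L=\rho^*L(-(m+1)D),\qquad W=\tilde L^{\oplus(n-1)}\oplus\rho^*L(-D).$$
The natural map $\mu:W\to L^{\oplus n}$ is locally
$$(s,x',x_n)\mapsto(\rho(s),\,g^{m+1}x',\,gx_n).$$
It is an isomorphism over $S\setminus C_1$. Let $Z^*$ be the closure of $\mu^{-1}(Z)\setminus W|_D$ in $\mu^{-1}(\Omega)$. It is analytic, satisfies (R), and contains $\tilde C$. Moreover
$$\mathcal A(Z,C\setminus C_1)\subset\mu_*\mathcal A(Z^*,\tilde C)\subset\mathcal A(Z,C).\tag{1}$$

Write the chosen $f$ as $\sum a_jx_n^j+\sum_{i<n}x_ih_i$. Then $f\circ\mu=g^{m+1}\tilde f$, where
$$\tilde f=\sum_{j<m}\frac{a_j}{g^{m+1}}\,g^jx_n^j+x_n^m+\sum_{j>m}a_jg^{j-m-1}x_n^j+\sum_{i<n}x_i\,(h_i\circ\mu).$$
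The function $\tilde f$ is holomorphic and vanishes on $Z^*$. For $s\in\tilde C$ and $x'=0$, it equals $x_n^m$ times a unit.

*The projection.* Let $q:W\to\tilde L^{\oplus(n-1)}$ be the projection, and fix a Hermitian metric on the last summand of $W$. By the preceding paragraph and the compactness of $\tilde C$, for small $\varepsilon>0$ we have
$$Z^*\cap q^{-1}(\tilde C)\cap\{\|x_n\|\le\varepsilon\}=\tilde C .$$
Over a small neighbourhood $\tilde\Omega$ of $\tilde C$, the closed $\varepsilon$-disc bundle lies in $\mu^{-1}(\Omega)$ and its boundary misses $Z^*$. Hence
$$q:Z^*\cap q^{-1}(\tilde\Omega)\cap\{\|x_n\|<\varepsilon\}\longrightarrow\tilde\Omega$$
is proper. Its fibres are compact analytic subsets of discs, so it is finite. Its image $\tilde Z$ is therefore analytic and satisfies (R). By (P), $q_*\mathcal A(Z^*,\tilde C)=\mathcal A(\tilde Z,\tilde C)$. Together with (1), this proves the lemma. ∎

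### 3.3. End of the proof

Given a datum of order $n>k$, apply Lemma 2. Then apply Lemma 3 to each irreducible component of $B\cap Z$, then to the components of the resulting sets $C_1$, and so on. All these applications are made to the same datum. Dimensions decrease, so the process stops.

The image of the datum is thus the union of the images of finitely many data of order $n-1$. Each is obtained by one step, consisting of two blow-ups. After $e$ rounds we have a finite tree of data, whose leaves have order $k$ and height $e$.

In a datum of order $k$, the generic fibres of each component of $Z$ over $S$ have dimension $k$, so they are whole balls. Hence $Z=\Omega|_P$. The set $P$ has pure dimension $r$, and the image of the datum is the push-forward of $\mathcal A(P,B\cap P)$. Since $P\to Y$ has generic rank $r\ge1$ on each component, $B\cap P$ is nowhere dense in $P$.

Resolve $P$ so that the preimage of $B\cap P$ is a simple normal crossings divisor. Its components are compact and smooth. By (P), they define thick branches whose union is the image of the datum. The embedding of $P$ and its resolution form one more step, so the height is $e+1$.

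If $r=\dim Y$, then $P$ is a union of irreducible components of a neighbourhood of $B$ in $S$. In this case resolve $(S,B)$ instead. The strict transform of $P$ is open and closed in a neighbourhood of the preimage of $B$, and we keep the divisors lying in it. No closed embedding is used. If $e\ge1$, these blow-ups can be made part of the last step, after shrinking its open set $U$ to a relatively compact one. The height is then $\max(e,1)$. ∎

## 4. Proof of Theorem B

For $T\subset M\times\mathbb P^\nu$, with $M$ a neighbourhood of $0$ in $\mathbb C^m$, let $T_0$ denote the reduced fibre over $0$.

**Lemma 4.** Let $T\subset M\times\mathbb P^\nu$ be closed analytic and let $K\subset T_0$ be Zariski closed. There is a closed analytic set $T'\subset(M\times\mathbb C^{m'})\times\mathbb P^\nu$ such that $T'\to T$ is an affine-space bundle mapping $T_0'$ isomorphically onto $K$. If $T$ is algebraic, so is $T'$.

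*Proof.* Define $K$ by forms $G_1,\dots,G_q$ of a common degree $\delta\geq1$. Put
$$T'=\Big\{(x,b,[\zeta]):(x,[\zeta])\in T,\ \ G_j(\zeta)=\sum_i b_{ji}\zeta_i^\delta\ \text{ for all } j\Big\}.$$
Where $\zeta_i\ne0$, the equations can be solved for $b_{1i},\dots,b_{qi}$. At $(x,b)=0$ they define $K$. ∎

We claim that for each tower $(S,B)$ there are a closed $T\subset M\times\mathbb P^\nu$ and a smooth morphism $T\to S$ mapping $T_0$ bijectively onto $B$.

In height zero take $T=Y$. Given a step $S'\to U$, shrink $M$ so that $T$ maps into $U$. The map $T\times_US'\to M$ is a composition of projective morphisms. So, after shrinking $M$ again, $T\times_US'$ embeds in some $M\times\mathbb P^{\nu'}$. Apply Lemma 4 to the part of its central fibre lying over $B'$. This proves the claim.

For a thick branch, $T_0$ is connected and we may assume that $T$ is smooth. In the Stein factorisation $T\to X\to M$, the space $X$ is normal and $T_0$ is the preimage of a single point $p$. Holomorphic functions on $T$ descend to $X$, so $T\to Y$ factors through a germ $F:(X,p)\to(Y,y)$. By (P) and (O), $\operatorname{Im}F$ is the given branch.

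A finite union of branches is the image of the one-point union of the corresponding sources. Conversely, apply Theorem A to each component of the source on which the map is nonconstant. ∎

## 5. Proof of Theorem C

Let $Y_0,\dots,Y_{r-1}$ be copies of $\mathbb C^r$ with coordinates $(u,z_1,\dots,z_{r-1})$. Define $\Theta_j:Y_j\to Y_{j-1}$ by keeping $u,z_1,\dots,z_{j-1}$ and setting
$$z_j\mapsto uz_j,\qquad z_i\mapsto u\big(z_i+\exp(z_j^{\,i})\big)\quad(i>j).$$
Put $F_j=\Theta_1\circ\dots\circ\Theta_j$ and $F=F_{r-1}$. These maps preserve $u$ and are automorphisms of $\{u\ne0\}$. In particular, preimages of Lebesgue null sets are null.

Let $\Lambda_j=\{u=z_{j+1}=\dots=z_{r-1}=0\}\subset Y_j$. The map $\Theta_j$ identifies $Y_j$ with a chart of the blow-up of $Y_{j-1}$ along $\Lambda_{j-1}$. Each exceptional fibre $\mathbb P^{r-j}$ meets $\Lambda_j$ in the curve
$$t\mapsto[1:t:\exp(t^{j+1}):\dots:\exp(t^{r-1})].\tag{2}$$
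The functions $t,\exp(t^2),\exp(t^3),\dots$ are algebraically independent, as their growth for $t\to+\infty$ shows. So every open piece of the curve (2) is Zariski dense.

Suppose that $\operatorname{Im}F=\bigcup_i\sigma_{i*}\mathcal A(S_i,B_i)$ for finitely many towers. Adding trivial steps, we may assume that they all have height $r-2$. Write $\Delta_\varepsilon$ for the polydisc of radius $\varepsilon$. Lemma 1 gives open sets $V_i\supset B_i$, compact neighbourhoods $Q_i\subset V_i$ of $B_i$, and $\varepsilon>0$ such that
$$\sigma_i(V_i)\subset F(\Delta_{1/2}),\qquad F(\Delta_\varepsilon)\subset\bigcup_i\sigma_i(Q_i).\tag{3}$$

Let $S_{ij}$ be level $j$ of the $i$-th tower, and let $Q_{ij}\subset S_{ij}$ be the image of $Q_i$. All blow-up centres have dimension less than $r$. Hence:

**(U)** Over almost every point of $\mathbb C^r$ there is at most one point of $S_{ij}$.

**Claim.** For $0\le j\le r-2$ there are a point $c_j\in\Lambda_j$ and a connected open neighbourhood $O_j\subset\Delta_\varepsilon\subset Y_j$ of $c_j$ such that each index $i$ satisfies one of the following:

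- (α) $F_j|_{O_j}$ lifts to a holomorphic map $h_i:O_j\to S_{ij}$ with $h_i(c_j)\in Q_{ij}$;
- (β) $O_j\cap F_j^{-1}(\sigma_i(Q_i))$ is null.

*Proof.* For $j=0$, (α) holds with $c_0=0$. Assume the claim for some $j<r-2$. We shall choose $O_{j+1}\subset\Theta_{j+1}^{-1}(O_j)$, so (β) is inherited.

For the indices of type (α), shrink $O_j$ so that $h_i(O_j)$ lies in the open set over which the next step is made. A meromorphic map of generic rank $r$ lifts meromorphically through any of the blow-ups. For a closed embedding, the map either factors through it or sends almost every point outside it. In the latter case (U) gives (β). So we may assume that each remaining $h_i$ lifts to a meromorphic map $O_j\dashrightarrow S_{i,j+1}$.

Pull these finitely many maps back to the blow-up of $O_j$ along $\Lambda_j$. The union $I$ of their indeterminacy loci is analytic of codimension at least two. So some exceptional fibre is not contained in $I$. By Chow's theorem, $I$ meets this fibre in a proper algebraic subset. By the Zariski density of (2), the fibre contains a point
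$$c_{j+1}\in(\Lambda_{j+1}\cap\Delta_\varepsilon)\setminus I .$$
All the lifts are holomorphic near $c_{j+1}$. If the $i$-th lift sends $c_{j+1}$ into $Q_{i,j+1}$, then (α) holds. Otherwise it avoids $Q_{i,j+1}$ on a small neighbourhood $O_{j+1}$, and (U) gives (β). This proves the claim.

Write $c_{r-2}=(0,c',0)$, and note that $\Theta_{r-1}(u,c',t)=(u,c',ut)$. The open set $\Delta_\varepsilon\cap\Theta_{r-1}^{-1}(O_{r-2})$ is nonempty, so its image in $O_{r-2}$ has positive measure. By the second inclusion in (3), not all indices satisfy (β). Choose $i$ satisfying (α).

For small $u\ne0$ we have $h_i(u,c',u)\in V_i$. Therefore
$$F(u,c',1)=F_{r-2}(u,c',u)\in\sigma_i(V_i)\subset F(\Delta_{1/2}).$$
This is impossible, because $F$ preserves $u$ and is injective on $\{u\ne0\}$. ∎

## 6. Proof of Theorem D

We may assume that $Y$ is affine and that $y$ is the origin of the ambient space.

### 6.1. Part (a)

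By [RG, I, 5.2.2], a dominant morphism of varieties $X\to Y$ has flat strict transform over some blow-up of $Y$. Pull this back to a resolution $S$ of the blow-up. We obtain a variety $X'\subset X\times S$ that is flat over $S$, and projective and birational over $X$. Put
$$B=\{\xi\in S:(p,\xi)\in X'\}.$$
Flat maps are open, so (P) and (O) give
$$\operatorname{Im}F=\tau_*\mathcal A(S,B).\tag{4}$$
If $X$ is analytically irreducible at $p$, then $B$ is connected by Zariski's connectedness theorem.

Conversely, given a tube with $B$ connected, apply Lemma 4 to $(S,B)$ and take the algebraic Stein factorisation, as in Section 4.

### 6.2. Part (b): necessity

The implication (2)⇒(1) is trivial. Assume (1), and let $G:(\mathbb C^n,0)\to(Y,y)$ have image $\tau_*\mathcal A(S,B)$.

The map $\tau$ is the blow-up of a nonzero ideal, with zero set $\Sigma$, say. The tube contains curves not lying in $\Sigma$, so the pull-back of this ideal by $G$ is nonzero. Principalise it by blow-ups with smooth centres, $W\to(\mathbb C^n,0)$. Then $G$ lifts to $\tilde G:W\to S$.

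The central fibre $W_0$ is RCC. Indeed, a blow-up with smooth centre has projective spaces as fibres, and every map from $\mathbb P^1$ lifts to it.

A curve not lying in $\Sigma$ has a unique lift to $S$. Every point of $W_0$, and every point of $B$, is the centre of a curve whose image in $Y$ does not lie in $\Sigma$. The equality of the images therefore gives $\tilde G(W_0)=B$. Hence $B$ is RCC.

### 6.3. Probes

It remains to prove (3)⇒(2). By Lemma 4 there are a smooth variety $T$, closed in $\mathbb A^m\times\mathbb P^\nu$, and an affine-space bundle $T\to S$ mapping $K:=T_0$ isomorphically onto $B$. Let $\lambda:T\to\mathbb A^m$ be the projection. The map $T\to Y$ is $\lambda$ followed by a linear projection. Fix a point $k_0\in K$.

Let $A=\mathbb C\langle x\rangle$ denote a ring of algebraic power series in finitely many variables, one of which is called $z$. It is an excellent regular local ring, hence factorial, and its elements converge. Maps given by such series are called *Nash*.

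Consider a point $\phi=(G,[\psi])\in T(\operatorname{Frac}A)$, where the components of $G$ lie in $A$ and vanish at $0$. We take the components of $\psi$ in $A$ and coprime. Then $G$ is a Nash germ with values in $(\lambda(T),0)$. For each prime element $f\in A$ we have $\phi\in T(A_{(f)})$, so $\phi$ can be reduced modulo powers of $f$.

We call $\phi$ a *probe* if its reduction modulo $z$ is the constant point $k_0$. For example, the constant point $k_0$ is a probe. A probe $\phi'$ in more variables *extends* $\phi$ if $G'$ restricts to $G$ when the new variables vanish. In that case $\operatorname{Im}G\subset\operatorname{Im}G'$.

In the next two lemmas, $f\in A$ is a prime element not dividing $z$, and $R=A_{(f)}$. For $A'=\mathbb C\langle x,w\rangle\subset A[[w]]$, division of coefficients shows that
$$f^jR[[w]]\cap A'=f^jA'.\tag{5}$$
In particular $f$ remains prime in $A'$.

**Lemma 5.** Let $\phi$ be a probe and let $a=(a_1,\dots,a_q)$. Suppose that $(\hat G,\hat\psi)\in R[[a]]^{m+\nu+1}$ satisfies the equations of $T$ and is algebraic over $\operatorname{Frac}(A)(a)$. Suppose also that $\hat\psi(0)\ne0$ and $(\hat G(0),[\hat\psi(0)])=\phi$. Then, for some $g\in A\setminus(f)$, the substitution $a=gw$ gives a probe extending $\phi$.

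*Proof.* Multiply $\hat\psi$ by a unit of $R$ so that $\hat\psi(0)=f^j\psi$ for some $j\ge0$.

We use Eisenstein's theorem: if $h=\sum h_\alpha a^\alpha$ is an algebraic series over $\operatorname{Frac}A$, there is a nonzero $g\in A$ with $g^{|\alpha|}h_\alpha\in A$ for all $\alpha\ne0$. (By the Artin–Mazur description of algebraic series, $h-h_0$ is a component of the solution without constant term of a polynomial system $\eta=P(a,\eta)$, with $P\in(a)+(\eta)^2$. If $g_0$ clears the denominators of $P$, induction gives $g_0^{2|\alpha|-1}\eta_\alpha\in A$.)

Choose one $g$ for all components. The coefficients lie in $R$, and $R\cap A[1/f]=A$, so we may remove all factors $f$ from $g$. Then replace $g$ by $zg$.

After the substitution, the series lie in $A[[w]]$ and are algebraic, so they lie in $A'$. Modulo $z$, and also modulo $w$, they equal $(G,f^j\psi)$. Since $f^j\psi\not\equiv0 \pmod z$, they define a probe extending $\phi$. ∎

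### 6.4. Moving a probe along a rational curve

**Lemma 6.** Let $\mathbb L\supset\mathbb C$ be a field, let $\Phi:\mathbb P^1_{\mathbb L}\to K$ be a morphism, and let $c'\ge1$. There is an integer $c\geq c'$, depending only on $\Phi$ and $c'$, with the following property.

Suppose we are given a probe $\phi$, a prime $f$ as above, and a $\mathbb C$-embedding of $\mathbb L$ into the completion $\hat R$, such that $\phi\equiv\Phi(0)\pmod{f^c}$. Then $\phi$ has an extension $\phi'$ with $\phi'\equiv\Phi(\infty)\pmod{f^{c'}}$.

*Proof.* Replace $\Phi(s)$ by $\Phi(s^{c'})$. Choose $c\ge c'$ so large that
$$H^1\big(\mathbb P^1_{\mathbb L},\ \Phi^*\mathcal T_T\otimes\mathcal O(c-c'-1)\big)=0,\tag{6}$$
where $\mathcal T_T$ is the tangent bundle of $T$.

Let $W$ be the blow-up of the closed point $(f,a)$ of $\operatorname{Spec}R[[a]]$, where $a$ is one variable. Let $E$ be the exceptional curve. Let $D\cong\operatorname{Spec}R$ and $H$ be the strict transforms of $\{a=0\}$ and $\{f=0\}$. Thus
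$$\operatorname{div}a=D+E,\qquad \operatorname{div}f=H+E,$$
and $s=a/f$ is a morphism $W\to\mathbb P^1$.

*The initial map.* The divisor $c'H+cE$ is a scheme over $R/f^c$, hence over $\mathbb L$. So $\Phi(s)$ maps it to $T$. On $c'H$ this map is the constant $\Phi(\infty)$, because $s^{-c'}=0$ there.

On $D$ we have the map $\phi$. The two maps agree on the intersection $D\cap cE=\operatorname{Spec}R/f^c$, where $s=0$. They therefore glue to a morphism $\Gamma_0\to T$, where
$$\Gamma_j=D+c'H+cE+j(D+E)\qquad(j\ge0).$$

*Formal extension.* The ideal of $\Gamma_j$ in $\Gamma_{j+1}$ has square zero and equals $\mathcal O(-\Gamma_j)|_{D+E}$. Since $T$ is smooth, the obstruction to extending the map from $\Gamma_j$ to $\Gamma_{j+1}$ lies in $H^1(D+E,\mathcal M)$, where $\mathcal M$ is this line bundle tensored with the pull-back of $\mathcal T_T$.

The kernel of $\mathcal M\to\mathcal M|_E$ is a coherent sheaf on the affine scheme $D$. So the obstruction group equals $H^1(E,\mathcal M|_E)$. We have $-\Gamma_j\cdot E=c-c'-1$, and the map on $E$ is obtained from $\Phi$ by extension of the ground field. The group therefore vanishes by (6).

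We obtain compatible maps on all $\Gamma_j$, and hence on $W$ modulo every power of $a$. By [EGA, 5.4.1], over a complete Noetherian ring, a formal morphism from a proper scheme to a separated scheme of finite type comes from a unique morphism. This gives $\hat\phi:W\to T$. It equals $\phi$ on $D$. By uniqueness, it equals $\Phi(\infty)$ on $c'H$.

*Approximation.* Write $\hat\phi=(\hat G,[\hat\psi])$ with entries in the factorial ring $R[[a]]=H^0(W,\mathcal O_W)$, and with $\hat\psi$ coprime. At $a=0$ this represents $\phi$.

Normalise the homogeneous coordinates of $\Phi(\infty)$ so that the $i$-th equals $1$, and represent them modulo $f^{c'}$ by $b\in R^{\nu+1}$. The condition on $c'H$ gives vectors $\eta,\eta'$ over $R[[a]]$ with
$$\hat G=f^{c'}\eta,\qquad\hat\psi-\hat\psi_i\,b=f^{c'}\eta',\qquad f\nmid\hat\psi_i.\tag{7}$$

The equations in (7) and the equations of $T$ form a polynomial system over $R$. We apply Artin–Popescu approximation [Po; St, Tag 0AH5]. Since $R[a]$ is excellent, any solution in $R[[a]]$ can be approximated to any $a$-adic order by solutions in the henselisation of $R[a]$ along $(a)$. Such solutions are algebraic series.

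A close enough approximation preserves the constant terms and the condition $f\nmid\hat\psi_i$. Apply Lemma 5 to it. By (5), the conditions (7) persist in $A'$, and they give the required congruence. ∎

### 6.5. Covering the tube

**Lemma 7.** Let $\phi$ be a probe and let $Z\subset K$ be an irreducible closed subset. There are a probe $\phi'$ and a dense Zariski open set $Z^\circ\subset Z$ such that
$$\operatorname{Im}G'\supset\operatorname{Im}G\ \cup\ \lambda_*\mathcal A(T,Z^\circ).$$

*Proof.* *A generic chain.* Chains of maps $\mathbb P^1\to K$ starting at $k_0$ and ending in $Z$ are parametrised by countably many varieties. Their end points cover $Z$, because $K$ is RCC. Since $\mathbb C$ is uncountable, one of these varieties dominates $Z$. Let $\mathbb L$ be its function field. We obtain $\Phi_1,\dots,\Phi_l:\mathbb P^1_{\mathbb L}\to K$ with
$$\Phi_1(0)=k_0,\qquad\Phi_j(\infty)=\Phi_{j+1}(0),\qquad\Phi_l(\infty)=\beta,$$
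where $\beta$ lies over the generic point of $Z$.

Write $\mathbb L=\mathbb C(P)$, where $P$ is a projective hypersurface defined by an irreducible form $f(\theta)$ in new variables $\theta$. Then $\beta$ is a dominant rational map $P\dashrightarrow Z$.

*Reaching $\beta$.* Put $c_l=1$, and define $c_{j-1}$ from $(\Phi_j,c_j)$ by Lemma 6. Adjoin the variables $\theta$ and substitute
$$z\mapsto f(\theta)^{c_0}z$$
in $\phi$. The substitution is an open map, so $\operatorname{Im}G$ is unchanged. The result is again a probe, and it is congruent to $k_0$ modulo $f^{c_0}$.

The irreducible form $f$ is prime in the new ring $A$. The residue field of $R=A_{(f)}$ naturally contains $\mathbb L$. In characteristic zero this inclusion lifts to a $\mathbb C$-embedding $\mathbb L\to\hat R$. Apply Lemma 6 successively $l$ times, using the induced embeddings of $\mathbb L$. We get a probe, again denoted by $\phi=(G,[\psi])$ over a ring again denoted by $A$, with
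$$\phi\equiv\beta\pmod f.\tag{8}$$

*Adding transverse directions.* Choose an affine open set $T^\circ\subset T$ containing the generic point of $Z$, with an étale map $t:T^\circ\to\mathbb A^q$. We may assume that the $0$-th homogeneous coordinate is nowhere zero on $T^\circ$. By (8), $\phi\in T^\circ(R)$ and $f\nmid\psi_0$.

Hensel's lemma solves $t(\hat\phi)=t(\phi)+a$ by algebraic series in $R[[a_1,\dots,a_q]]$, with $\hat\phi(0)=\phi$. Lemma 5, in whose proof now $j=0$, gives an extension $\phi'=(G',[\psi'])$ with
$$\psi'|_{w=0}=\psi,\qquad t(\phi')=t(\phi)+gw,\qquad f\nmid g.\tag{9}$$

Expand $g\psi_0$ in monomials in the variables other than $\theta$, and decompose each coefficient into forms in $\theta$. One of these forms, say $h$, is not divisible by $f$. Let $P^\circ\subset P$ be the dense open set where $h\ne0$ and $\beta$ is defined with values in $T^\circ$. Choose a dense open subset $Z^\circ$ of $Z$ contained in $\beta(P^\circ)$.

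*Lifting curves.* Let $\xi=\beta([\theta^0])\in Z^\circ$, with $[\theta^0]\in P^\circ$. The function $g\psi_0$ is not identically zero on the linear subspace $\{\theta\in\mathbb C\theta^0\}$. Choose a line $\delta(s)$ through $0$ in this subspace on which neither $g\psi_0$ nor $\theta$ vanishes identically. By (8), $\phi(\delta(s))=\xi$ for small $s\ne0$.

Let $\gamma$ be any holomorphic arc in $T$ centred at $\xi$. Put
$$w(s)=\frac{t(\gamma(s^M))-t(\xi)}{g(\delta(s))}.$$
For large $M$, this is holomorphic and vanishes to higher order than $\psi_0(\delta(s))$. By the first identity in (9), $\phi'(\delta(s),w(s))$ is then an arc centred at $\xi$. By the second, its image under $t$ is $t(\gamma(s^M))$.

Since $t$ is a local biholomorphism at $\xi$, this arc equals $\gamma(s^M)$. Hence $\lambda\gamma(s^M)=G'(\delta(s),w(s))$, as required. ∎

Start with the constant probe and apply Lemma 7 repeatedly, by Noetherian induction on $K$. We obtain a Nash germ $G$ with values in $\lambda(T)$ such that
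$$\operatorname{Im}G\supset\lambda_*\mathcal A(T,K)=\mathcal A(\lambda(T),0).$$
Equality therefore holds. Compose $G$ with the projection to $Y$, and apply (O) to $T\to S$. This gives a Nash germ $(\mathbb C^n,0)\to(Y,y)$ whose image is exactly $\tau_*\mathcal A(S,B)$.

### 6.6. Reducing the dimension of the source

This Nash germ is the germ of a morphism $F:(X,p)\to(Y,y)$, where $X$ is a connected étale neighbourhood of $0\in\mathbb A^n$. It is dominant, because its image is a tube. So $n\ge r$. Suppose that $n>r$.

Flatten $F$ as in §6.1. We obtain $\tau':S'\to Y$, a variety $X'\subset X\times S'$ and a set $B'\subset S'$ satisfying (4). The fibres $X'_\xi\subset X$ have pure dimension $n-r>0$.

Fix $\delta>\dim B'$. Let $\mathcal P$ be the space of polynomials on $\mathbb A^n$ of degree at most $\delta$ that vanish at $0$. By semicontinuity of fibre dimension, the set
$$\Xi=\{(\xi,h)\in B'\times\mathcal P:\ \dim_p(X'_\xi\cap\{h=0\})\ge n-r\}$$
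is Zariski closed.

On each irreducible component of the germ $(X'_\xi,p)$, some coordinate $x_i$ is nonconstant, so $x_i,x_i^2,\dots,x_i^\delta$ are linearly independent there. Each fibre of $\Xi\to B'$ is therefore a finite union of linear subspaces of $\mathcal P$ of codimension at least $\delta$. It follows that $\dim\Xi<\dim\mathcal P$.

Choose $h$ outside the projection of $\Xi$, with $dh(0)\ne0$. Then $H=\{h=0\}$ is a smooth Nash germ of dimension $n-1$. At each point $(p,\xi)$ with $\xi\in B'$, the space $X'\cap(H\times S')$ has pure dimension $n-1$, and its fibre over $\xi$ has dimension $n-1-r$. Its projection to the $r$-dimensional manifold $S'$ is therefore open at these points. By (O) and (4),
$$\operatorname{Im}(F|_H)\supset\tau'_*\mathcal A(S',B')=\operatorname{Im}F .$$
So $F|_H$ has the same image as $F$. Repeating this reduces $n$ to $r$, and proves Theorem D. ∎
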